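\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy
\title[Uniqueness of Gabor series characterizes the Gaussian]
{Uniqueness of Gabor series characterizes the Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

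\begin{abstract}
Let $g$ be a window on $\RR$ which decays exponentially together with its Fourier transform. We show that the coefficients with respect to every complete and minimal Gabor system of $g$ determine the function if and only if $g$ is a Gaussian. For all other such windows the defect in the spectral synthesis can be infinite, while for Gaussians it is known to be at most one. In particular, none of these windows generates only strong Markushevich bases. Uniqueness also fails for the Gaussian on $\RR^d$, $d\ge2$. On the other hand, each of these non-uniqueness windows generates an unconditional basis with brackets.
\end{abstract}

\maketitle

\section{Introduction and the main results}

The basic problem of Gabor analysis is to expand functions of $L^2(\RR^d)$ in the time-frequency shifts of one window $g$,
$$
g_z(t)=\tau_zg(t)=e^{2\pi i\langle y,t\rangle}g(t-x),\qquad z=(x,y)\in\RR^{2d}.
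$$
Let $\Lambda\subset\RR^{2d}$ be discrete. If the expansions are to exist and be unique, the system $\cG(g,\Lambda)=\{g_\lambda\}_{\lambda\in\Lambda}$ has to be \emph{exact}, that is, complete and minimal. It then has a unique biorthogonal system $\{h_\lambda\}$, and every $f\in L^2(\RR^d)$ has a formal Gabor series
\begin{equation}\label{series}
f\sim\sum_{\lambda\in\Lambda}\langle f,h_\lambda\rangle g_\lambda .
\end{equation}
This series determines $f$ precisely when $\{h_\lambda\}$ is complete; the system is then called a \emph{Markushevich basis}. To recover $f$ by a linear summation method one needs more. For each partition $\Lambda=\Lambda_1\cup\Lambda_2$ the \emph{mixed system}
$$
\{g_\lambda\}_{\lambda\in\Lambda_2}\cup\{h_\lambda\}_{\lambda\in\Lambda_1}
$$
must be complete. In this case one speaks of a \emph{strong Markushevich basis}, or of spectral synthesis. The dimension of the orthogonal complement to a mixed system is its \emph{defect}.

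For the Gaussian $e^{-\pi t^2}$ on the line these properties have been studied by means of entire functions. There are no Riesz bases \cite{Seip}, but there are many exact systems \cite{ALS}, and some systems close to the lattice admit a summation method \cite{LS}. Belov \cite{Belov} proved that every exact system is a Markushevich basis. Baranov, Belov and Borichev \cite{BBB} showed that it need not be a strong one, and that the defect never exceeds one. They suggested that for other windows the maximal defect may depend on time-frequency localization, and they asked whether some window generates only strong Markushevich bases.

We answer both questions in the class $\cA$ of all non-zero windows on $\RR$ such that
$$
|g(t)|+|\widehat g(t)|\lesssim e^{-c|t|}\quad\text{for some }c>0.
$$
It contains the Hermite functions and the hyperbolic secant. We also treat Gaussians in several variables. By a \emph{Gaussian} we mean a function in $L^2(\RR^d)$ which is the exponential of a complex quadratic polynomial.

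\begin{theorem}\label{T1}
Let $g$ be either a non-Gaussian window in $\cA$, or a Gaussian on $\RR^d$ with $d\ge2$.
\begin{itemize}
\item[(a)] Every finite-dimensional subspace of $L^2$ is the orthogonal complement to the system biorthogonal to some exact system $\cG(g,\Lambda)$. For some exact system this complement is infinite-dimensional.
\item[(b)] Some Markushevich basis $\cG(g,\Lambda)$ has a mixed system of infinite defect.
\item[(c)] For some exact system $\cG(g,\Lambda)$ there is a partition of $\Lambda$ into finite sets $B_k$ such that, for every $f\in L^2$,
$$
f=\sum_k\Bigl(\sum_{\lambda\in B_k}\langle f,h_\lambda\rangle g_\lambda\Bigr),
$$
and the outer series converges unconditionally.
\end{itemize}
\end{theorem}

Thus any given function has zero Gabor series with respect to a suitable exact system. Every Gaussian on $\RR$ is obtained from $e^{-\pi t^2}$ by a time-frequency shift, a metaplectic operator and a constant factor. Hence Theorem~\ref{T1} and the results of \cite{Belov,BBB} give a dichotomy.

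\begin{corollary}\label{C1}
For $g\in\cA$ the following are equivalent:
\begin{itemize}
\item[(i)] $g$ is a Gaussian;
\item[(ii)] every exact system $\cG(g,\Lambda)$ is a Markushevich basis;
\item[(iii)] all mixed systems of all exact systems $\cG(g,\Lambda)$ have finite defect.
\end{itemize}
Every $g\in\cA$ generates a Markushevich basis which is not strong.
\end{corollary}

In $\cA$ the maximal defect is therefore not governed by localization. It equals one for $e^{-\pi t^2}$ and is infinite for $(1+\varepsilon t^2)e^{-\pi t^2}$, $\varepsilon\ne0$.

Theorem~\ref{T1} comes from a single approximation property. Let $[B]$ be the closed span of $\{g_b\}_{b\in B}$, and let $P_F$ be the orthogonal projection onto a subspace $F$. We call $g$ \emph{flexible} if for every finite-dimensional $F\subset L^2$, every $v\perp F$ and every $\varepsilon>0$ there is a finite set $B\subset\{|z|>1/\varepsilon\}$ such that
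\begin{equation}\label{flex}
\|P_{[B]}v-v\|<\varepsilon,\qquad \|P_{[B]}P_F\|<\varepsilon .
\end{equation}
It is easy to approximate $v$ by distant shifts of $g$. The difficulty is to keep their whole span almost orthogonal to $F$.

\begin{theorem}\label{T2}
Every non-Gaussian window in $\cA$ is flexible.
\end{theorem}

\begin{theorem}\label{T3}
Every Gaussian on $\RR^d$, $d\ge2$, is flexible.
\end{theorem}

\begin{corollary}\label{C2}
The conclusions of Theorem~\ref{T1} hold for a dense $G_\delta$ set of windows in $L^2(\RR)$, and for a dense $G_\delta$ set in the Schwartz space.
\end{corollary}

The model for Belov's theorem is Young's theorem \cite{Young} on exponential systems on an interval, where the defect is again at most one \cite{BBB13}. Completeness of the biorthogonal system persists in radial Fock spaces of one variable under mild conditions on the weight \cite{BBB18}. It can fail in de Branges spaces \cite{BB}, the examples being obtained by a choice of the space. In the recent construction of Schauder bases of translates \cite{FLT} one similarly chooses the generator. In our theorems the window is given, and only $\Lambda$ is at our disposal.

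Non-Gaussian windows differ from Gaussians in that the functions $z\mapsto\langle f,g_z\rangle$ can have zeros of both orientations, and hence too many zeros. Haimi, Koliander and Romero \cite{HKR} found this phenomenon for white noise: the expected density of zeros is minimal exactly for Gaussians. Our Lemma~\ref{excess} is a deterministic counterpart of their result. We use the extra zeros to build nearly singular finite modifications of a periodic set, and we tune several distant modifications against each other. Theorem~\ref{T3} has a separate proof, based on the Hilbert--Burch theorem.

The proof of Theorem~\ref{T2} uses real analyticity. It does not decide the question of \cite{BBB} for every window outside $\cA$, for instance for every compactly supported window.

\subsection*{Organization of the paper.}
In Section~\ref{s2} we deduce Theorem~\ref{T1} and Corollary~\ref{C2} from Theorems~\ref{T2} and~\ref{T3}. Section~\ref{s3} provides the periodic set, and Section~\ref{s4} the finite modifications. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{s5} and~\ref{s6}.

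\subsection*{Notations.}
We write $X\lesssim Y$ if $X\le CY$ with a constant independent of the varying parameters. We put $Vf(z)=\langle f,g_z\rangle$ and $M(B)=[B]^\perp$. The functionals $f\mapsto Vf(z)$ and $f\mapsto\partial_lVf(z)$ are denoted by $\ev(z)$ and $\partial_l(z)$. A zero of a smooth map $\RR^2\to\CC$ is \emph{non-degenerate} if the real differential there is invertible; its index is the sign of the Jacobian. For vectors in $\CC^n$ the dot denotes the bilinear product. Standard facts on the Zak, Bargmann and metaplectic transforms can be found in \cite{Fol,Gro}.

\section{Flexible windows and the proof of Theorem~\ref{T1}}\label{s2}

In this section $g$ is any flexible window. After discarding some points we may assume in \eqref{flex} that the vectors $g_b$, $b\in B$, are linearly independent.

\begin{lemma}\label{step}
Let $F,U\subset L^2$ be finite-dimensional, $v\perp F$, $v\notin U$, $\langle w,v\rangle\ne0$ and $\varepsilon>0$. There is a finite set $B\subset\{|z|>1/\varepsilon\}$ such that the $g_b$, $b\in B$, are linearly independent modulo $U$, $\dist(v,[B])<\varepsilon$ and $w\notin M(B)$. Moreover, each $f\in F$ has a correction $f'\in M(B)$ with $f'-f\perp U$ and $\|f'-f\|\le\varepsilon\|f\|$.
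\end{lemma}

\begin{proof}
By \eqref{flex} there are finite sets $B_n$ tending to infinity with $P_{[B_n]}\to P_{\CC v}$ strongly. Then $\|P_{[B_n]}P_U\|\to\|P_{\CC v}P_U\|<1$, so the angle between $[B_n]$ and $U$ is eventually bounded below. Hence there is a vector orthogonal to $U$, of norm $\lesssim\|P_{[B_n]}f\|$, whose projection onto $[B_n]$ is $P_{[B_n]}f$. Subtract it from $f$ and take $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix a sequence $(x_k)$ dense in $L^2$.

(a) Let $\dim N<\infty$. Suppose that we have chosen finitely many points $\lambda$ and vectors $h_\lambda\perp N$ biorthogonal to the $g_\lambda$; we start with no points. At stage $k$ put $F=\Span\{h_\lambda\}$, $U=N+\Span\{g_\lambda\}$, $y_k=P_{N^\perp}x_k$, and
$$
v_0=x_k-\sum\langle x_k,h_\lambda\rangle g_\lambda\in F^\perp,\qquad
w_0=y_k-\sum\langle y_k,g_\lambda\rangle h_\lambda\in U^\perp .
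$$
Take a non-zero $w\in U^\perp$ within $2^{-k}$ of $w_0$. Since $w\notin F$, there is $v\in F^\perp\setminus U$ within $2^{-k}$ of $v_0$ with $\langle w,v\rangle\ne0$. Add the set $B$ given by Lemma~\ref{step}, and replace each $h_\lambda$ by its correction.

Choose $h_b\in U^\perp$ biorthogonal to $g_b$, $b\in B$. We can arrange that $w\in\Span\{h_b\}$. Indeed, $\langle w,g_{b_0}\rangle\ne0$ for some $b_0\in B$, and we may add to $h_{b_0}$ the vector $(w-\sum_b\langle w,g_b\rangle h_b)/\langle w,g_{b_0}\rangle$.

Now $x_k$ is close to a combination of the $g_\lambda$, and $y_k$ is close to a combination of the $h_\lambda$. Choose the successive numbers $\varepsilon$ so small that every $h_\lambda$ converges and both errors remain $O(2^{-k})$ in the limit. The limit set is discrete, its Gabor system is exact, and the biorthogonal system spans $N^\perp$.

To obtain an infinite-dimensional complement, enlarge $N$ after each stage by a non-zero vector orthogonal to $N$ and to all current $g_\lambda$ and $h_\lambda$.

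(b) Now the points are divided between $\Lambda_1$ and $\Lambda_2$. Besides the biorthogonal vectors we keep vectors $u_j,f_j$ with
\begin{equation}\label{keep}
\langle f_i,u_j\rangle=\delta_{ij},\qquad h_\lambda\perp u_j\ \ (\lambda\in\Lambda_1),\qquad f_j\in M(\Lambda_2).
\end{equation}
At each moment $U$ is the span of all current $g_\lambda$ and $u_j$. Stage $k$ has three parts.

First, apply Lemma~\ref{step} with $F=\Span\{h_\lambda\}$ and $w=v$ close to $v_0$. Put $B$ into $\Lambda_1$, correct the $h_\lambda$, and choose the $h_b$ in $U^\perp$.

Second, let $F=\Span\{h_\lambda,f_j\}$. Take $w\notin F$ orthogonal to all $g_\lambda$ and close to $x_k-\sum\langle x_k,g_\lambda\rangle h_\lambda$, and apply the lemma with any admissible $v$. Put $B$ into $\Lambda_2$ and correct the $h_\lambda$ and the $f_j$. Choose the $h_b$ orthogonal to the old $g_\lambda$, with $w$ in their span.

Third, let $u_k=f_k$ be a unit vector orthogonal to all the current vectors.

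All corrections are orthogonal to $U$, so \eqref{keep} is preserved. If they are small enough, in the limit we get a Markushevich basis and infinitely many $u_j,f_j$ satisfying \eqref{keep}. The $f_j$ lie in $M(\Lambda_2)$ and are linearly independent modulo its subspace $\overline{\Span}\{h_\lambda\}_{\lambda\in\Lambda_1}$. Thus the defect is infinite.

(c) Choose $B_k$ by \eqref{flex} with $F=[B_1\cup\dots\cup B_{k-1}]$, $v=x_k-P_Fx_k$ and $\varepsilon=2^{-k-1}$. The union is complete. For $f_k\in[B_k]$ and $j\neq k$ we have $|\langle f_j,f_k\rangle|\le2^{-1-(j+k)/2}\|f_j\|\|f_k\|$. Hence $\|\sum f_k\|^2$ lies between $\frac12\sum\|f_k\|^2$ and $\frac32\sum\|f_k\|^2$, which gives minimality and the expansion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
It suffices to check \eqref{flex} for $F$ spanned by finitely many $x_j$, for $v=x_k-P_Fx_k$ and for rational $\varepsilon$. Each of these conditions is open in $g$, since the $g_b$ can be taken independent. Non-Gaussian finite combinations of Hermite functions are dense in both spaces, and they are flexible by Theorem~\ref{T2}.
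\end{proof}

We shall verify flexibility by finding, for a given $F$, possibly infinite sets $B$ outside any given ball with $\|P_{M(B)}-P_F\|$ arbitrarily small. Large finite subsets of such sets satisfy \eqref{flex}.

\section{Zak transform and a periodic set of density one}\label{s3}

Let $g\in\cA$. The space $\cA\cup\{0\}$ is the Gelfand--Shilov space $S^1_1$ of functions which are holomorphic and decay exponentially in some horizontal strip \cite{CCK}. It is invariant under dilations, multiplication by $e^{ict^2}$, $c\in\RR$, and the Fourier transform. Hence it is invariant under the metaplectic operators $U_L$, $L\in SL_2(\RR)$. Up to a unimodular factor $U_L\tau_z=\tau_{Lz}U_L$, so in Theorem~\ref{T2} we may replace $g$ by $U_Lg$.

The Zak transform $Zf(\theta)=\sum_{k}f(\theta_2+k)e^{2\pi ik\theta_1}$ is unitary from $L^2(\RR)$ onto $L^2([0,1]^2)$, and
\begin{equation}\label{zak}
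Z(\tau_zf)(\theta)=e^{2\pi iy\theta_2}Zf(\theta_1+y,\theta_2-x).
\end{equation}
For $z\in\ZZ^2$ the right-hand side equals $e^{2\pi iz\cdot\theta}Zf(\theta)$. The function $Zg$ is real analytic.

\begin{lemma}\label{simple}
For almost every $L$, the function $Z(U_Lg)$ has finitely many zeros modulo $\ZZ^2$, and its gradient vanishes at none of them.
\end{lemma}

\begin{proof}
Let $u(h)=\sum_kh(k)$. Choose $U_L$ locally smooth in $L$, and put
$$
h=\tau_zU_Lg,\qquad\Theta(z,L)=u(h)=Z(U_Lg)(y,-x).
$$
The derivative of $h$ along a tangent vector $v$ at $(z,L)$ is $iH_vh$, where $H_v$ is a real symmetrized polynomial of degree at most two in $t$ and $-i\,d/dt$. The map $v\mapsto H_v$ is an isomorphism onto the space of such polynomials modulo constants. The $z$-directions correspond to degree one.

Let $k\ge2$, and let $\Sigma_k$ be the set where $\Theta(\cdot,L)$ vanishes to order exactly $k$. On $\Sigma_k$ the map $\Psi=(u(Qh))_{\deg Q<k}$ vanishes, where $Q$ runs over monomials in $t$ and $-i\,d/dt$. At a point of $\Sigma_k$ the kernel of $d\Psi$ does not project onto the tangent space of $SL_2(\RR)$. Otherwise $u(QH_vh)=0$ for $\deg Q=k-2$ and for $H_v$ with arbitrary quadratic part, and the order would exceed $k$.

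Locally, the points of $\Sigma_k$ where $d\Psi$ has a given rank $j$ lie on a submanifold defined by $j$ independent real components of $\Psi$. At these points its tangent space is $\ker d\Psi$. By Sard's theorem, $\Sigma_k$ projects to a null set in $SL_2(\RR)$. This proves the claim on the gradient.

By Sard's theorem again, for almost every $L$ those zeros of $\Theta(\cdot,L)$ at which the full differential $d\Theta$ has real rank two are non-degenerate. Take $L$ with both properties, and suppose that $\Theta(\cdot,L)$ has a non-isolated zero. Then it vanishes on a regular analytic arc, along which $d\Theta$ has rank one. So at each point of the arc all the numbers $u(H_vh)$ lie on one real line $\ell\subset\CC$ through the origin. Since $u(h)=0$, the second $z$-derivatives of $\Theta$ lie on $\ell$, while the first ones lie on $i\ell$. Differentiating $\Theta=0$ twice along the arc, we see that its curvature is zero.

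Hence $\Theta(\cdot,L)$ vanishes on a line. This line has a rational direction, because the zero set is $\ZZ^2$-periodic and not dense. Let $L_0\in SL_2(\ZZ)$ make this direction vertical. The functional $u\circ U_{L_0}$ is a joint eigenfunctional of the $\tau_\lambda$, $\lambda\in\ZZ^2$, so it is a multiple of some $u\circ\tau_{z_0}$. Therefore $\Theta(\cdot,L_0L)$ vanishes on a vertical line, which means that $U_{L_0L}g$ vanishes on a translate of $\ZZ$. But a function in $\cA$ has countably many zeros, so only countably many of its dilates have two zeros at distance one. By Fubini's theorem such $L$ form a null set.
\end{proof}

From now on we assume that $Zg$ itself satisfies the conclusion of Lemma~\ref{simple}. Choose a prime $n$ such that no two zeros of $Zg$ differ by $(l/n,0)$ with $0<l<n$. Put
$$
\Gamma=n\ZZ\times\ZZ,\qquad \Omega=\RR^2/(n^{-1}\ZZ\times\ZZ),\qquad
\tilde f(\theta)=n^{-1/2}\bigl(Zf(\theta_1+l/n,\theta_2)\bigr)_{l=1}^n .
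$$
Then $\tilde f$ is a section of a Hermitian bundle of rank $n$ over $\Omega$, and $\langle f,h\rangle=\int_\Omega\langle\tilde f,\tilde h\rangle$ with the normalized measure. For $a=(a_1,\dots,a_n)\in(\RR^2)^n$ define, as in \cite{ZZ},
$$
A(\theta)\xi=\bigl(\langle\xi,\tilde g_{a_j}(\theta)\rangle\bigr)_{j=1}^n,\qquad \Delta=\det A .
$$
The Fourier coefficients of $(A\tilde f)_j$ are the numbers $\langle f,\tau_\zeta g_{a_j}\rangle$, $\zeta\in\Gamma$.

\begin{lemma}\label{medium}
For some $a$ all zeros of $\Delta$ in $\Omega$ are non-degenerate, and the sum of their indices is $\pm1$.
\end{lemma}

\begin{proof}
For $a_j^0=(j,0)$ the matrix $A(\theta)$ is a unitary matrix times $\diag\bigl(\overline{Zg(\theta_1+l/n,\theta_2)}\bigr)$. So it is singular at finitely many points, and its kernel there is a coordinate line. The total index of $\Delta$ does not depend on $a$. It equals that of $\overline{Zg}$ on the unit square, which is $\pm1$.

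Put $\psi_{\theta,\xi}(z)=\langle\xi,\tilde g_z(\theta)\rangle$. For $a$ in a small neighborhood of $a^0$ consider the analytic set
$$
I=\{(\theta,[\xi],a):\ \psi_{\theta,\xi}(a_j)=0,\ 1\le j\le n\},
$$
where $[\xi]$ is a line in the fiber. Let $I'\subset I$ be the subset where some $a_j$ is a degenerate zero. On $I$ the pair $(\theta,[\xi])$ is close to one of the finitely many pairs occurring for $a^0$. For each of those pairs, by \eqref{zak}, $\psi$ has an isolated zero at $a_j^0$ with non-zero gradient. The nearby zeros of a slightly perturbed $\psi$ lie on an analytic arc $\operatorname{Re}(c\psi)=0$, on which $\psi\not\equiv0$. So they are finite in number, and the projection of $I$ to the $2n$-dimensional manifold of pairs $(\theta,[\xi])$ has finite fibers.

By the choice of $n$, $\tilde g_z(\theta)$ never vanishes. Sard's theorem then shows that $\psi_{\theta,\xi}$ has only non-degenerate zeros for almost all $(\theta,[\xi])$. Thus $I'$ projects with finite fibers onto a null set. Consequently all strata in an analytic stratification of $I'$ (see \cite{BM}) have dimension less than $2n$.

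The set $I\setminus I'$ is a manifold of dimension $2n$, cut out transversally. Choose $a$ outside the projection of $I'$ and regular for the projection of $I\setminus I'$. Then the equation $A(\theta)\xi=0$ has an invertible differential in $(\theta,[\xi])$ at each solution. So $A(\theta)$ has corank one there, and $d\Delta$ is invertible.
\end{proof}

Fix such $a$ close to $a^0$, and put $\cZ=\{a_1,\dots,a_n\}+\Gamma$. Denote the zeros of $\Delta$ by $\vartheta_1,\dots,\vartheta_\nu$, and let $\chi_i(\zeta)=e^{-2\pi i\zeta\cdot\vartheta_i}$. These are distinct characters of $\Gamma$. Let $\xi_i$ span $\ker A(\vartheta_i)$, and define tempered distributions $\Phi_i$ by $\langle\Phi_i,\phi\rangle=\langle\xi_i,\tilde\phi(\vartheta_i)\rangle$. Then $V\Phi_i=0$ on $\cZ$.

The matrix $A^{-1}$ is integrable. Let $\cH$ be the space of tempered distributions $f$ with $\tilde f=A^{-1}p$, where $p$ is a $\CC^n$-valued trigonometric polynomial on $\Omega$. It has a basis $\{H_\lambda\}_{\lambda\in\cZ}$ with $VH_\lambda(\lambda')=\delta_{\lambda\lambda'}$ on $\cZ$. For finite $S\subset\cZ$ put $Y_S=\Span\{H_\lambda\}_{\lambda\in S}$. Then
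$$
M(\cZ\setminus S)=Y_S\cap L^2 .
$$
The functions $V\Phi_i$ and $Vf$, $f\in\cH$, are real analytic. For $\zeta\in\Gamma$ we write $V_\zeta f=V(\tau_{-\zeta}f)$, so that $|V_\zeta f(z)|=|Vf(z+\zeta)|$.

\begin{lemma}\label{far}
There are subspaces $\cH=\cH_0\supset\cH_1\supset\cdots$, linear maps $\mu_k:\cH_k\to\CC^\nu$ with kernel $\cH_{k+1}$, and real-linear isomorphisms $\kappa_i:\RR^2\to\CC$ with the following properties.
\begin{itemize}
\item[(i)] For $f\in\cH_k$ and $\zeta\to\infty$ in $\Gamma$, locally uniformly on $\RR^2$,
$$
V_\zeta f=\sum_{i=1}^\nu\frac{\mu_k(f)_i\,\chi_i(\zeta)}{\kappa_i(\zeta)^{k+1}}\,V\Phi_i+O(|\zeta|^{-k-2}).
$$
\item[(ii)] The map $\mu_0$ is onto, and $\mu_0(\tau_\zeta f)_i=\chi_i(-\zeta)\mu_0(f)_i$.
\item[(iii)] $\cH_1=\cH\cap L^2$ is dense in $L^2$. The space $\cH_\infty=\bigcap\cH_k$ has infinite codimension in $\cH_1$.
\item[(iv)] If $f_1,f_2$ stay in a bounded subset of a finite-dimensional subspace of $\cH$ and $f_1+\tau_\zeta f_2\in\cH_1$, then $\|f_1+\tau_\zeta f_2\|^2\lesssim\log(2+|\zeta|)$.
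\item[(v)] If $\nu>1$, the $\kappa_i$ are not all complex multiples of each other.
\end{itemize}
\end{lemma}

\begin{proof}
Near $\vartheta_i$ we use $w=\Delta(\theta)$ as a coordinate. Expanding $(\adj A)p$ in powers of $w$ and $\bar w$, we get
$$
\tilde f=R_i(\bar w)/w+\text{a real analytic term},
$$
where $R_i$ is a convergent power series. Let $\cH_k$ consist of those $f$ for which all $R_i$ vanish to order at least $k$. Since $A(\adj A)p=wp$, for such $f$ the coefficient of $\bar w^k$ in $R_i$ has the form $r_i\xi_i$.

Let $\ell_i$ be the linear part of $w$ at $\vartheta_i$. Up to a smooth term, $\langle\tilde f,\tilde g_z\rangle$ equals $r_iV\Phi_i(z)\bar\ell_i^{\,k}/\ell_i$ plus a remainder whose derivatives of order $j$ are $O(|\theta-\vartheta_i|^{k-j})$. By a dyadic decomposition, the remainder contributes $O(|\zeta|^{-k-2})$ to the Fourier coefficient $V_\zeta f(z)$. Let $\kappa_i$ be the symbol of $\partial/\partial\bar\ell_i$. The $(k+1)$-st power of this operator takes $\bar\ell_i^{\,k}/\ell_i$ to a non-zero point mass. This gives (i), with $\mu_k(f)_i=c_{i,k}r_i$ and $c_{i,k}\ne0$.

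For $k=0$ we have $r_i\xi_i=\adj A(\vartheta_i)p(\vartheta_i)$. This gives (ii) and $\cH_1=\cH\cap L^2$. Let $q$ be a scalar trigonometric polynomial whose zeros are exactly the $\vartheta_i$. Then $qA^{-1}$ is bounded and invertible almost everywhere, so the sections $qA^{-1}p$ are dense in $L^2$. Multiplication by $e^{2\pi i\zeta\cdot(\theta-\vartheta_1)}-1$, $\zeta\in\Gamma\setminus\{0\}$, raises the order of $R_1$ by exactly one. This completes (iii).

In (iv) the section is $O\bigl(\min(1+|\zeta|,|\theta-\vartheta_i|^{-1})\bigr)$ near $\vartheta_i$ and is bounded elsewhere. Finally, if all $\kappa_i$ are proportional, then so are all $\ell_i$. All zeros then have the same index, and $\nu=1$ by Lemma~\ref{medium}.
\end{proof}

\section{Functions with an extra zero}\label{s4}

In Sections~\ref{s4} and~\ref{s5} the window is not a Gaussian. Equivalently, $g$, $tg$ and $g'$ are linearly independent. By linear algebra one can prescribe $|S|-1$ zeros of $Ve$ for a non-zero $e\in Y_S$. Our aim is to get one more zero, in general position.

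\begin{lemma}\label{excess}
Every finite subset of $\cZ$ lies in a finite set $S\subset\cZ$ with the following property. There are $e_0\in Y_S\cap L^2$ and a set $\Sigma$ of more than $|S|$ non-degenerate zeros of $Ve_0$, such that the evaluations at any two points of $\Sigma$ are linearly independent on $Y_S$.
\end{lemma}

\begin{proof}
There is $\phi\in\Span\{g,tg,g'\}$ with $V\phi(z)=x+iy+O(|z|^2)$. Let $N$ be a large multiple of $n$, and let $f=\sum_{\zeta\in N\ZZ^2}\tau_\zeta\phi$. Then $Vf$ has a non-degenerate zero of index $+1$ near the origin, and
$$
Vf(x+N,y)=e^{-2\pi iNy}Vf(x,y),\qquad Vf(x,y+N)=Vf(x,y).
$$
For large $N$ none of the functionals $\phi\mapsto Vf(z)$ is zero, as one sees by taking $\phi=g_z$. By Sard's theorem, a small perturbation of $\phi$ in a finite-dimensional space of Schwartz functions makes all zeros of $Vf$ non-degenerate. Their total index in a period square is $-N^2$. So this square contains at least $N^2+2$ zeros.

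Let $Q_T=[-T,T]^2$, $S=\cZ\cap Q_{T+\sqrt T}$ and $f_T=\sum_{\zeta\in N\ZZ^2\cap Q_T}\tau_\zeta\phi$. For a Schwartz function $\psi$, the Fourier series of $A\tilde\psi$ gives
\begin{equation}\label{lagr}
\tilde\psi=\sum_{\lambda\in\cZ}V\psi(\lambda)\tilde H_\lambda\ \text{ in }L^1(\Omega),\qquad
\sum_{\lambda\in\cZ}V\psi(\lambda)\mu_0(H_\lambda)=0 .
\end{equation}
The vectors $\mu_0(H_\lambda)$ are bounded, and the functions $V_\zeta H_\lambda$ are bounded in $C^1$ on compact sets, uniformly in $\zeta$ and $\lambda$. Also $\sum_{\lambda\notin S}|Vf_T(\lambda)|\to0$ as $T\to\infty$. Hence $\mu_0\bigl(\sum_{\lambda\in S}Vf_T(\lambda)H_\lambda\bigr)\to0$. Correcting this sum by means of a fixed right inverse of $\mu_0$, we obtain $e_0\in Y_S\cap L^2$ with $V_\zeta e_0\to Vf$ in $C^1$ on compact sets, uniformly for $\zeta\in N\ZZ^2\cap Q_{T-\sqrt T}$.

Thus $Ve_0$ has a uniformly separated set $\Sigma\subset Q_T$ of at least $(1+2N^{-2}-o(1))4T^2$ non-degenerate zeros, whereas $|S|=(1+o(1))4T^2$. By \eqref{lagr}, the functions $Vg_z$, $z\in Q_T$, are uniformly approximated by elements of $VY_S$ with error $o(1)$. The Gram determinants of pairs $g_z,g_{z'}$ with distinct $z,z'\in\Sigma$ are bounded below. This proves the last assertion.
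\end{proof}

\begin{lemma}\label{nonreal}
Let $W$ be a subspace of $\cH+\Span\{\Phi_i\}$ of finite dimension $m$. Let $\alpha,\beta$ be alternating $k$-forms on $W$ whose restrictions to $W\cap L^2$ are linearly independent over $\RR$. Identify $m$-forms with numbers, and put
$$
\alpha(z)=\alpha\wedge\ev(z_1)\wedge\dots\wedge\ev(z_{m-k}),
$$
and similarly for $\beta$. Then $\operatorname{Im}\alpha(z)\overline{\beta(z)}\not\equiv0$.
\end{lemma}

\begin{proof}
First, if $f_1,f_2\in L^2$ and $Vf_1\overline{Vf_2}$ is real, then $f_1$ and $f_2$ are linearly dependent. Indeed, by Moyal's identity the symplectic Fourier transform of this product is $\langle f_1,\tau_zf_2\rangle\overline{Vg(z)}$. The analytic function $Vg$ is non-zero on a dense set. So $\langle f_1,\tau_zf_2\rangle=\langle f_2,\tau_zf_1\rangle$ for all $z$, that is, $f_1\otimes\overline{f_2}=f_2\otimes\overline{f_1}$.

Suppose that $\alpha(z)\overline{\beta(z)}$ is always real. Let $W\subset L^2$. In each variable $z_j$ the two functions have the form $Vf_1$ and $Vf_2$. Hence $\alpha(z)/\beta(z)$ is locally a real constant where $\beta(z)\neq0$. By analyticity the two functions are dependent over $\RR$. Since evaluations span $W^*$, the forms are dependent too, a contradiction.

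If $W\not\subset L^2$, then $Vf\notin L^2(\RR^2)$ for some $f\in W$. So the norm of $\ev(z)$ on $W$ is not bounded by a constant times its norm on $W\cap L^2$. Hence some limit of normalized evaluations is a non-zero functional $\ell$ which annihilates $W\cap L^2$. Replacing $\ev(z_1)$ by $\ell$, we obtain the same identity on $\ker\ell$. Induction completes the proof.
\end{proof}

\begin{proposition}\label{reson}
There are a finite set $S\subset\cZ$ with $\mu_0(Y_S)=\CC^\nu$, a point $s_0\in S$, and a non-empty open subset $\mathcal U$ of the hyperplane $\{e\in Y_S:Ve(s_0)=1\}$ with the following property. Put $r=|S|$, $Y=Y_S$, $Y'=Y_{S\setminus\{s_0\}}$. For $e\in\mathcal U$ the function $Ve$ has non-degenerate zeros $z_1,\dots,z_{r-1},b$, depending continuously on $e$, such that
\begin{itemize}
\item[(i)] $\ev(z_1),\dots,\ev(z_{r-1})$ form a basis of $(Y')^*$;
\item[(ii)] the functional $\rho_e(\psi)=\psi(b)-\sum_jc_j\psi(z_j)$ which annihilates $VY$ satisfies $\rho_e(V\Phi_i)\ne0$ for every $i$.
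\end{itemize}
\end{proposition}

\begin{proof}
For two sufficiently distant points $p,p'$, the six functionals $\ev,\partial_1,\partial_2$ at $p$ and $p'$ are independent on $L^2$. Since $\cH_1$ is dense, we can take $S$ in Lemma~\ref{excess} so large that they are independent on $Y\cap L^2$ and that $\mu_0(Y)=\CC^\nu$.

\smallskip\noindent{\bf Step 1.}
Let $\Sigma'\subset\Sigma$ be a maximal set whose evaluations are independent on $Y$, and let $b\in\Sigma\setminus\Sigma'$. On $Y$, $\ev(b)$ is a combination of these evaluations with at least two non-zero coefficients. Let $W=\{f\in Y:Vf|_{\Sigma'}=0\}$. Since $e_0\in W\cap L^2$, Lemma~\ref{nonreal} applies to $\alpha=\partial_1(b)$ and $\beta=\partial_2(b)$. It allows us to extend $\Sigma'$ to $z=(z_1,\dots,z_{r-1})$ so that the evaluations at these points have a one-dimensional kernel $\CC e$ in $Y$, and $b$ is a non-degenerate zero of $Ve$.

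Let $z$ vary in a small open set $O$. Then $e$, its zero $b$ and the coefficients in $\ev(b)=\sum c_j\ev(z_j)$ vary smoothly. After renumbering, $c_1c_2\ne0$ on $O$.

\smallskip\noindent{\bf Step 2.}
Take $W=Y$ and $\alpha=\ev(z_1)\wedge\partial_1(z_1)$, $\beta=\ev(z_1)\wedge\partial_2(z_1)$. The zero $z_1$ of $Ve$ is non-degenerate if $\operatorname{Im}\alpha\bar\beta\ne0$ at $(z_2,\dots,z_{r-1})$. This expression is real analytic on all of $(\RR^2)^{r-1}$. By Lemma~\ref{nonreal} it does not vanish identically for $z_1=p$. The same argument applies to each $z_j$. So all $z_j$ are non-degenerate zeros on a dense open subset of $O$.

\smallskip\noindent{\bf Step 3.}
We use a real variant of the argument behind the classical trisecant lemma. Suppose that $\rho_e(V\Phi_i)=0$ on an open subset of $O$. Put $W=Y\oplus\CC\Phi_i$, and let $W_z$ be the two-dimensional kernel of $\ev(z_1),\dots,\ev(z_{r-1})$ in $W$. Then $\ev(b)$ also vanishes on $W_z$.

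Move $z$ along a curve and extend a given $f\in W_z$ to a smooth family in these kernels. Differentiate the identities $Vf(z_j)=0$ and $Vf(b)=0$, and use that $\rho_e(V\dot f)=0$. This gives
$$
dVf(b)[\dot b]=\sum_jc_j\,dVf(z_j)[\dot z_j],\qquad f\in W_z .
$$
Here the real vector $\dot b$ does not depend on $f$. So on $W_z$ each functional $c_j\partial_l(z_j)$ is a real combination of $\partial_1(b)$ and $\partial_2(b)$. Consequently, the two forms
$$
\ev(z_1)\wedge\ev(z_2)\wedge\partial_1(z_1)\wedge\partial_l(z_2),\qquad l=1,2,
$$
become dependent over $\RR$ after exterior multiplication by $\ev(z_3),\dots,\ev(z_{r-1})$. By analyticity this holds for all $z$. For $z_1=p$ and $z_2=p'$ it contradicts Lemma~\ref{nonreal}.

Hence for some $z\in O$ all the zeros $z_j,b$ are non-degenerate and (ii) holds. Choose $s_0\in S$ with $Ve(s_0)\ne0$ and normalize $e$. Then (i) holds, and all these properties persist under small changes of $e$.
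\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{s5}

We shall replace several distant translates of $S$ by translates of the sets $\{z_1,\dots,z_{r-1},b\}$, with $b$ slightly moved. As the distances grow, the interaction of these modifications is described by a finite matrix, which we study first.

\subsection{The limit problem}
A \emph{node} is a triple $w=(e,\eta,x)\in\mathcal U\times\Gamma\times(\RR^2\setminus\{0\})$. In any finite family of nodes we require the points $x$ to be distinct. Put
\begin{gather*}
p_i(w)=\chi_i(\eta)\rho_e(V\Phi_i)\ne0,\qquad q_i(w)=\chi_i(-\eta)\mu_0(e)_i,\\
\bp_k(w)=\bigl(p_i(w)\kappa_i(x)^{-k-1}\bigr)_{i=1}^\nu,\qquad
\bq_k(w)=\bigl(q_i(w)\kappa_i(x)^{k}\bigr)_{i=1}^\nu,\\
K_m(w,w')=\sum_{i=1}^\nu\frac{p_i(w)q_i(w')}{\kappa_i(x-x')}\Bigl(\frac{\kappa_i(x')}{\kappa_i(x)}\Bigr)^{m+1},\qquad K=K_0 .
\end{gather*}
The number $J(w)=\bp_k(w)\cdot\bq_k(w)$ does not depend on $k$, and
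\begin{equation}\label{geom}
K(w,w')=\sum_{k=1}^m\bp_k(w)\cdot\bq_k(w')+K_m(w,w').
\end{equation}
We need two facts.
\begin{itemize}
\item[(A)] The vectors $(\bp_1(w),\dots,\bp_m(w))$ span $\CC^{\nu m}$ when $w$ runs over any dense set of nodes.
\item[(B)] A non-empty finite sum $\sum_j\gamma_jK_m(w_j,w)$ with all $\gamma_j\ne0$ is non-zero on a dense open set of nodes $w$.
\end{itemize}
Fact (A) follows from the independence of the characters $\chi_i$ and of the powers of each $\kappa_i$. The sum in (B) has the form $\sum_iq_i(w)u_i(x)$, where $u_i$ is a rational function of $\kappa_i(x)$ with poles at the $x_j$. For generic $x$ it is therefore a non-zero linear form in $\mu_0(e)$. Such a form cannot vanish on an open subset of $\mathcal U$, because $\mu_0(Y)=\CC^\nu$.

Given nodes $w_0,\dots,w_N$ and $d\in\CC^N$, let $R(d)$ be the $N\times N$ matrix with diagonal $d$ and with entries $K(w_j,w_l)$ for $1\le j\ne l\le N$. We call non-zero weights $\gamma_0=1,\gamma_1,\dots,\gamma_N$ \emph{good} if $R(d)$ is invertible for
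\begin{equation}\label{diag}
d_l=-\frac1{\gamma_l}\sum_{0\le j\le N,\ j\ne l}\gamma_jK(w_j,w_l),\qquad 1\le l\le N.
\end{equation}
The $k$-th \emph{moment} of the weights is $\sum_{j=0}^N\gamma_j\bp_k(w_j)$.

\begin{lemma}\label{model}
For every $m\ge0$ there are nodes and good weights whose moments of orders $1,\dots,m$ vanish, and such that the affine map taking $(\gamma_1,\dots,\gamma_N)$ to these moments is onto $\CC^{\nu m}$.
\end{lemma}

\begin{proof}
For $m=0$ take one node. Let $m\ge1$, and start from a configuration for $m-1$.

\smallskip\noindent{\bf Step 1.}
Add a node at which $\sum\gamma_jK(w_j,\cdot)\ne0$, with a small weight $\varepsilon$. Change the old weights by $O(\varepsilon)$ so that the first $m-1$ moments remain zero. As $\varepsilon\to0$, the new diagonal entry tends to infinity, the other new entries are fixed, and the old block converges to the old matrix. So the weights remain good.

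By (A) and (B), after finitely many such additions the map to the first $m$ moments is onto. We call the resulting nodes \emph{outer}. There is a non-empty open set $O\subset\CC^\nu$ such that each $(0,\dots,0,-v)$ with $v\in O$ is the list of the first $m$ moments of some good outer weights.

\smallskip\noindent{\bf Step 2.}
For a second family of nodes $w_j'$ with non-zero weights $\beta_j$, let $R^*$ be the matrix with off-diagonal entries $K(w_j',w_l')$ and diagonal entries
$$
R^*_{ll}=mJ(w_l')-\frac1{\beta_l}\sum_{j\ne l}\beta_jK_m(w_j',w_l').
$$
We claim that $R^*$ is invertible for some non-empty family. If $J\not\equiv0$, one node suffices. If $J\equiv0$, then $\nu>1$, and by Lemma~\ref{far}(v) we may assume that $\kappa_1$ and $\kappa_2$ are not proportional. For two nodes $w,w'$ we then have
$$
\det R^*=K_m(w,w')K_m(w',w)-K(w,w')K(w',w).
$$
Regard this as a rational function of $(x,x')\in\CC^2\times\CC^2$. Multiply it by $\kappa_1(x)^{m+1}\kappa_2(x')^{m+1}$ and evaluate at a generic point of $\{\kappa_1(x)=\kappa_2(x')=0\}$. The second product gives zero, because $m\ge1$. The first gives a non-zero multiple of
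$$
\sum_{i:\ \kappa_i=t_i\kappa_1}\frac{p_i(w)q_i(w')}{t_i}\ \cdot\sum_{i:\ \kappa_i=t_i\kappa_2}\frac{p_i(w')q_i(w)}{t_i},
$$
where the sums run over the forms proportional to $\kappa_1$ and to $\kappa_2$. As in (B), each factor is non-zero on a dense open set of pairs $(e,e')$. This proves the claim.

Using (A) and (B) again, add nodes with small weights so that $R^*$ stays invertible and the vectors $\bp_m(w_j')$ span $\CC^\nu$. Put $v_k=\sum_j\beta_j\bp_k(w_j')$. Since $\det R^*$ is a non-zero rational function of $\beta$, we can choose new non-zero $\beta_j$ with $\det R^*\ne0$ and $v_m\in O$.

\smallskip\noindent{\bf Step 3.}
Let $s>0$ be small, and write $sw=(e,\eta,sx)$. Add to the outer nodes the \emph{inner} nodes $sw_j'$ with weights $s^{m+1}\beta_j$. Their $k$-th moment is $s^{m-k}v_k$. By Step 1, there are outer weights with moments $-s^{m-k}v_k$, $1\le k\le m$, which converge to good outer weights as $s\to0$. The first $m$ moments of the union vanish, and the moment map is still onto.

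It remains to check that the weights are good. The inner nodes change the outer diagonal entries by $O(s^m)$. By \eqref{geom}, the sum in \eqref{diag} for the node $sw_l'$ equals
\begin{multline*}
-s^m\sum_{k=1}^mv_k\cdot\bq_k(w_l')+s^m\sum_{j\ne l}\beta_jK(w_j',w_l')+O(s^{m+1})\\
=-s^m\beta_lR^*_{ll}+O(s^{m+1}).
\end{multline*}
So the inner block is $s^{-1}R^*+O(1)$. The entries in outer rows and inner columns are $O(s)$. Those in inner rows and outer columns are $O(1/s)$. After we multiply the inner rows by $s$, the determinant tends to the product of $\det R^*$ and the non-zero outer determinant.
\end{proof}

Let $d^0$ be given by \eqref{diag} for the configuration of Lemma~\ref{model}. For $d$ near $d^0$ put $\gamma_0(d)=1$ and
\begin{equation}\label{gam}
(\gamma_1(d),\dots,\gamma_N(d))=-\bigl(K(w_0,w_l)\bigr)_{l=1}^N\,R(d)^{-1}.
\end{equation}
At $d^0$ these are the original weights $\gamma$. The differential of \eqref{gam} there is $\dot d\mapsto-\gamma\diag(\dot d)R(d^0)^{-1}$, which is invertible. Hence the map
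\begin{equation}\label{subm}
d\mapsto\Bigl(\sum_{j=0}^N\gamma_j(d)\bp_k(w_j)\Bigr)_{k=1}^m
\end{equation}
vanishes at $d^0$ and is a submersion there.

\subsection{Construction}
Call a set $B$ \emph{admissible} if it differs from $\cZ$ by finitely many points and $\cG(g,B)$ is minimal. Then $M(B)$ is a finite-dimensional subspace of $\cH_1$, and any biorthogonal vectors $h_b$, $b\in B$, belong to $\cH_1$. Admissibility is preserved if we remove finitely many points, or add finitely many points whose evaluations are independent on $M(B)$.

\begin{proposition}\label{cut}
Let $B$ be admissible, let $F$ be a subspace of $M(B)$, and let $\varepsilon>0$. There is an admissible set $B'$ which coincides with $B$ in $\{|z|\le1/\varepsilon\}$ and satisfies $\|P_{M(B')}-P_F\|<\varepsilon$.
\end{proposition}

This implies Theorem~\ref{T2}. Indeed, by Lemma~\ref{far}(iii) it suffices to consider finite-dimensional $F\subset\cH_1$. Take a finite set $S_0\subset\cZ$ which contains all points of $\cZ$ in a given disc and satisfies $F\subset Y_{S_0}$ and $\mu_0(Y_{S_0})=\CC^\nu$. Each $H_\lambda$ is congruent to an element of $L^2$ modulo $Y_{S_0}$, so $B=\cZ\setminus S_0$ is admissible. Also $F\subset M(B)$. Now apply the proposition and the remark at the end of Section~\ref{s2}.

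\begin{proof}[Proof of Proposition~\ref{cut}]
Put $E=M(B)$. Whenever $E$ is replaced by a nearby subspace, we replace $F$ by its projection onto that subspace. By induction on the codimension, we may thus assume that $F$ is the kernel of a non-zero functional $\omega$ on $E$.

\smallskip\noindent{\bf Step 1.}
We first arrange that $E\cap\cH_\infty=\{0\}$. Suppose that this intersection contains $f_0\ne0$. We have $\cH_1=E+\Span\{h_b\}$. By Lemma~\ref{far}(iii) there are arbitrarily distant points $s\in B$ with $h_s\notin E+\cH_\infty$. Move $s$ to a nearby point $s'$ with $Vf_0(s')\ne0$. The new set is admissible, and the new space $E$ consists of the vectors
$$
f-\frac{Vf(s')}{Vh_s(s')}\,h_s,\qquad f\in E .
$$
It tends to $E$ as $s'\to s$. Such a vector lies in $\cH_\infty$ only if $Vf(s')=0$ and $f\in\cH_\infty$. So the dimension of the intersection drops, and finitely many moves suffice.

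Now $E$ has a basis of vectors $f_\alpha\in\cH_{k_\alpha}$, $k_\alpha\ge1$, such that for each $k$ the vectors $\mu_k(f_\alpha)$ with $k_\alpha=k$ are linearly independent. Take the nodes $w_j=(e_j,\eta_j,x_j)$ of Lemma~\ref{model} with $m=\max k_\alpha$, and put
$$
\Pi_{j\alpha}=\bp_{k_\alpha}(w_j)\cdot\mu_{k_\alpha}(f_\alpha),\qquad
G(d)=\Bigl(\sum_{j=0}^N\gamma_j(d)\Pi_{j\alpha}\Bigr)_\alpha\in\CC^{\dim E}.
$$
The map $G$ is the composition of \eqref{subm} with a surjective linear map. So $G(d^0)=0$, and $G$ is a submersion at $d^0$. Below, $d$ stays in a small closed ball about $d^0$, and all estimates are uniform in $d$.

\smallskip\noindent{\bf Step 2.}
Let $T\to\infty$. By almost periodicity of characters, we can choose $\zeta_j=\zeta_j(T)\in\Gamma$ with $\zeta_j/T\to x_j$ and $\chi_i(\zeta_j)\to\chi_i(\eta_j)$ for all $i$. Let $B^-$ be obtained from $B$ by removing the set $(S\setminus\{s_0\})+\zeta_0$ and the sets $S+\zeta_j$, $1\le j\le N$.

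The map $f\mapsto(\mu_0(f),Vf|_{B\setminus\cZ})$ is surjective on $Y_{\cZ\setminus B}$. To see this, choose $f\in\cH$ with a given $\mu_0(f)$, and adjust $Vf|_B$ by a finite combination of the $h_b$. Fix a linear right inverse of this map. For $y\in Y$, subtract from $\tau_{\zeta_l}y$ the resulting element of $Y_{\cZ\setminus B}$ with the same data, and call the difference $y^{(l)}$. The subtracted element stays bounded as $T\to\infty$. We have $y^{(l)}\in L^2$, and $Vy^{(l)}=0$ on $B\setminus(S+\zeta_l)$. By Lemma~\ref{far}, $\|y^{(l)}\|\lesssim|y|\sqrt{\log T}$ for a fixed norm $|\cdot|$ on $Y$, and locally uniformly
\begin{multline}\label{inter}
T\bigl(V_{\zeta_j}y^{(l)}-\delta_{jl}Vy\bigr)\\
\longrightarrow
\sum_i\mu_0(y)_i\,\chi_i(\eta_j-\eta_l)\Bigl(\frac1{\kappa_i(x_j-x_l)}-\frac1{\kappa_i(x_j)}\Bigr)V\Phi_i ,
\end{multline}
where the first fraction is omitted if $j=l$. Similarly,
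\begin{equation}\label{income}
T^{k_\alpha+1}V_{\zeta_j}f_\alpha\longrightarrow
\sum_i\frac{\mu_{k_\alpha}(f_\alpha)_i\,\chi_i(\eta_j)}{\kappa_i(x_j)^{k_\alpha+1}}\,V\Phi_i .
\end{equation}
Comparing values at the removed points, we see that the elements of $M(B^-)$ are uniquely represented as
\begin{equation}\label{repr}
f=\sum_\alpha T^{k_\alpha+1}u_\alpha f_\alpha+\sum_{l=1}^NTt_l\,e_l^{(l)}+\sum_{l=0}^Ny_l^{(l)},
\end{equation}
with $u_\alpha,t_l\in\CC$ and $y_l\in Y'$.

\smallskip\noindent{\bf Step 3.}
Put $b_0=b(e_0)$. For $j\ge1$ the zero $b(e_j)$ is non-degenerate, so for large $T$ there is a unique point $b_j=b_j(d)$ near it with
$$
Ve_j(b_j)=\bigl(d_j+J(w_j)\bigr)/T .
$$
Let $B'$ be the union of $B^-$ and the sets
$$
\{z_1(e_j),\dots,z_{r-1}(e_j),b_j\}+\zeta_j,\qquad 0\le j\le N .
$$

We determine which vectors \eqref{repr} lie in $M(B')$. Consider first the equations at the points $z_k(e_j)+\zeta_j$. By \eqref{inter} and Proposition~\ref{reson}(i), the matrix multiplying $(y_0,\dots,y_N)$ converges to an invertible block diagonal matrix. The coefficients of $u$ and $t$ are bounded, by \eqref{inter}, \eqref{income} and $Ve_j(z_k(e_j))=0$. So these equations determine the $y_l$ as linear functions of $(u,t)$, with $|y_l|\lesssim|u|+|t|$.

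Let $\rho_j'$ be the combination of point values at $b_j,z_1(e_j),\dots,z_{r-1}(e_j)$ which has coefficient one at $b_j$ and annihilates $VY'$. The remaining equations are $\rho_j'(V_{\zeta_j}f)=0$. The points and coefficients of $\rho_j'$ converge to those of $\rho_{e_j}$, and $\rho_j'(Ve_j)=Ve_j(b_j)$. The vectors $y_l$ contribute $O(T^{-1})(|u|+|t|)$. For $j=l$, formula \eqref{inter} contributes $-J(w_j)t_j$ in the limit. Hence the equations read
\begin{align*}
\sum_\alpha\Pi_{j\alpha}u_\alpha+(R(d)t)_j&=o(1)(|u|+|t|),\qquad 1\le j\le N,\\
\sum_\alpha\Pi_{0\alpha}u_\alpha+\sum_{l=1}^NK(w_0,w_l)t_l&=o(1)(|u|+|t|),
\end{align*}
where the right-hand sides are linear in $(u,t)$ and continuous in $d$.

The first $N$ equations determine $t$ as a linear function of $u$, with $|t|\lesssim|u|$. By \eqref{gam}, the last one becomes $G_T(d)\cdot u=0$, where $G_T$ is continuous and $G_T\to G$ uniformly.

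\smallskip\noindent{\bf Step 4.}
The map $G$ has a continuous right inverse near the origin. By Brouwer's theorem, for large $T$ the image of $G_T$ contains a neighborhood of the origin. Choose $d$ so that $G_T(d)$ is a small non-zero multiple of the vector $\bigl(T^{k_\alpha+1}\omega(f_\alpha)\bigr)_\alpha$.

The last equation now says exactly that $f^0=\sum T^{k_\alpha+1}u_\alpha f_\alpha$ belongs to $F$. Thus $f\mapsto f^0$ is an isomorphism of $M(B')$ onto $F$. Since all $k_\alpha\ge1$, we have $|u|\lesssim T^{-2}\|f^0\|$, and therefore
$$
\|f-f^0\|\lesssim T\sqrt{\log T}\,|u|\lesssim\frac{\sqrt{\log T}}{T}\,\|f^0\| .
$$
So $P_{M(B')}\to P_F$. Finally, $\dim M(B^-)-\dim M(B')=(N+1)r$, which is the number of added points. Their evaluations are therefore independent on $M(B^-)$, and $B'$ is admissible.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{s6}

We may assume that $g(t)=e^{-\pi|t|^2}$. The Bargmann transform identifies $L^2(\RR^d)$ with the Fock space $\mathcal F(\CC^d)$ of entire functions which are square integrable with the weight $e^{-\pi|z|^2}$. It takes the vectors $g_z$ to multiples of the reproducing kernels. So we may regard $M(B)$, $B\subset\CC^d$, as the space of functions in $\mathcal F(\CC^d)$ which vanish on $B$.

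Let $\sigma$ be the Weierstrass function of the lattice $\ZZ+i\ZZ$. Recall that $|\sigma(z)|$ is comparable to $\dist(z,\ZZ+i\ZZ)e^{\pi|z|^2/2}$. For a set $S$ of $N+2$ lattice points put
$$
\sigma_S(z)=\sigma(z)\Big/\prod_{\lambda\in S}(z-\lambda),\qquad G_S(z)=\prod_{j=1}^d\sigma_S(z_j).
$$
By Liouville's theorem, the functions in $\mathcal F(\CC)$ which vanish at the zeros of $\sigma_S$ are the products $\sigma_Sp$ with $\deg p\le N$. The union of these spaces over all $S$ is dense, for instance by \cite{Belov}. Let $\mathcal P_N$ be the space of polynomials of degree at most $N$ in each variable. Taking tensor products, we get
\begin{equation}\label{tensor}
M(\{G_S=0\})=G_S\mathcal P_N,
\end{equation}
and the union of these spaces is dense in $\mathcal F(\CC^d)$.

\smallskip\noindent{\bf Step 1.}
Let $F$, $v\perp F$ and $\varepsilon>0$ be given. Enlarge $F$ inside $v^\perp$ so that $m=\dim F>d$. Up to an arbitrarily small error, $F$ is spanned by $G_Sp_1,\dots,G_Sp_m$, where $S$ contains all lattice points of modulus at most $1/\varepsilon$ and $p_j\in\mathcal P_N$. Since $m>d$, after adding small constants we may assume that the $p_j$ have no common zero.

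By the Nullstellensatz and the Quillen--Suslin theorem \cite{Lam}, $(p_1,\dots,p_m)$ is the first row of a polynomial matrix of determinant one. The last $m-1$ columns of its inverse form an $m\times(m-1)$ matrix $\Psi$ whose signed maximal minors are the $p_j$. Choose $n>N$ so that all entries of $\Psi$ lie in $\mathcal P_n$.

If $f=\sigma_Sp\in\mathcal F(\CC)$ and $\lambda\to\infty$ along the lattice, then
$$
\Bigl\|\frac{f}{1-z/\lambda}-f\Bigr\|^2\lesssim\int_\CC\frac{dm_2(z)}{(1+|z|)^2(1+|z-\lambda|)^2}\to0 ,
$$
where $m_2$ is the area measure. So we can add distant points to $S$, one at a time, with an arbitrarily small change of $\Span\{G_Sp_j\}$. Thus we may assume that $N=(m-1)n$.

\smallskip\noindent{\bf Step 2.}
On $X=(\mathbb P^1)^d$ write $\mathcal O(k)$ for $\mathcal O(k,\dots,k)$. For $k\ge0$ this bundle is globally generated, and its space of sections is $\mathcal P_k$. Let $\Psi'$ be a generic matrix with entries in $\mathcal P_n$ which is close to $\Psi$. Let $p_j'$ be its signed maximal minors, and let $D\subset X$ be the scheme they define.

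By the Bertini--Kleiman theorem \cite{Kl}, $\Psi'$ is transversal to the strata of matrices of fixed rank. This holds on $X$ and on each of the countably many divisors $\{z_j=\lambda\}$, $\lambda\in(\ZZ+i\ZZ)\cup\{\infty\}$. Hence $D$ has pure codimension two, is generically smooth, and has no component inside any of these divisors. The Hilbert--Burch theorem \cite[Theorem 20.15]{Eis} states that the ideal of maximal minors of an $m\times(m-1)$ matrix, if it has depth two, is resolved by that matrix. So we have an exact sequence
$$
0\longrightarrow\mathcal O(-n)^{m-1}\stackrel{\Psi'}{\longrightarrow}\mathcal O^m\stackrel{(p_j')}{\longrightarrow}\mathcal I_D(N)\longrightarrow0 .
$$
In particular, $D$ is Cohen--Macaulay. Being generically smooth, it is reduced.

Since $d\ge2$, the K\"unneth formula gives $H^1(X,\mathcal O(-n))=0$. This is the step which fails on the line. It follows that every element of $\mathcal P_N$ vanishing on $D$ is a combination of $p_1',\dots,p_m'$ with constant coefficients.

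\smallskip\noindent{\bf Step 3.}
Put $B=\{G_S=0\}\cup(D\cap\CC^d)$. The set $(D\cap\CC^d)\setminus\{G_S=0\}$ is dense in $D$. By \eqref{tensor} and Step 2,
$$
M(B)=\Span\{G_Sp_1',\dots,G_Sp_m'\}.
$$
As $\Psi'\to\Psi$, this space tends to $\Span\{G_Sp_j\}$. The $p_j$ have no common zero, so $D$ eventually misses the ball $\{|z|\le1/\varepsilon\}$. The set $\{G_S=0\}$ misses this ball by the choice of $S$. By the remark at the end of Section~\ref{s2}, $g$ is flexible. \qed

\end{document}
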